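\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Irreversibility of blow-up]{Blow-up is irreversible in the inviscid dyadic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheskidov, Friedlander and Pavlovi\'c showed that every solution of the forced inviscid dyadic model is unbounded in $H^{5/6}$ near some finite time. We prove that the positive times at which a solution lies in $H^{5/6}$ form a single interval, possibly empty, inside which the solution has $5/2$ derivatives. At every later instant it obeys Kolmogorov's law with a strictly positive energy flux, and at every earlier instant with a strictly negative one. No sign condition or energy inequality is assumed. For an arbitrary scaling parameter the same holds outside a closed null set of times. For nonnegative data the blow-up time is determined up to a constant factor.
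\end{abstract}

\maketitle

\section{Introduction}

Onsager \cite{O} proposed that a solution of the three-dimensional Euler equations can dissipate energy once it is rough enough, and Kolmogorov's theory \cite{K} predicts the spectrum of such a flow. A proof of blow-up does not by itself confirm this picture. One also wants to know whether dissipation begins at the first singularity, whether it can stop again, and whether the Kolmogorov spectrum is really present afterwards. Shell models, which keep the scaling and the energy identity of the equations but only the interactions of adjacent scales, are a natural place to ask these questions.

We answer them for the dyadic model \cite{DN,FP,KP}
\begin{equation}\label{model}
\frac{da_j}{dt}=\lambda^{j-1}a_{j-1}^2-\lambda^ja_ja_{j+1}+f_j,\qquad j\ge0,\qquad a_{-1}=0 .
\end{equation}
Here $\lambda>1$, and the three-dimensional scaling is $\lambda=2^{5/2}$. The energy is $E=\frac12\|a\|_{l^2}^2$, and we put
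\[
\|a\|_{H^s}=\Big(\sum_{j\ge0}\lambda^{4sj/5}a_j^2\Big)^{1/2},\qquad
\|a\|_{B^s}=\sup_{j\ge0}\lambda^{2sj/5}|a_j| .
\]
For $\lambda=2^{5/2}$ these are the usual $H^s$ and $B^s_{2,\infty}$ norms. For every $\lambda$, the exponent $5/6$ is Onsager's, and $B^{5/2}$ plays the role of the Lipschitz class.

Blow-up for the unforced model was proved by Katz and Pavlovi\'c \cite{KP}, Friedlander and Pavlovi\'c \cite{FP}, and Kiselev and Zlato\v s \cite{KZ}. Cheskidov, Friedlander and Pavlovi\'c \cite{CFP} reached the Onsager exponent: if $f=(f_0,0,\dots)$ with $f_0>0$, then the $H^{5/6}$ norm of every solution is unbounded near some finite time. In \cite{CFP2} they showed that nonnegative solutions converge exponentially in $l^2$ to the fixed point
\begin{equation}\label{fixed}
\alpha_j=\lambda^{\frac16-\frac j3}\sqrt{f_0}.
\end{equation}
For $f=0$, Barbato, Flandoli and Morandin \cite{BFM} proved that positive solutions eventually dissipate energy, and they exhibited negative solutions which gain energy. Barbato and Morandin \cite{BM} proved that solutions with nonincreasing energy and $a_0>0$ become positive in finite time. They also showed that nonnegative solutions satisfy $\lambda^{j/3}a_j(t)=O(j^\gamma)$ for almost every $t$ if $\gamma>1/3$. For $\lambda=2^{5/2}$, Cheskidov and Zaya \cite{CZ} placed such solutions in $B^{3/5}$ at all positive times and conjectured $B^{5/6}$. Recently Zhang \cite{Z} found the sharp regularity threshold of the viscous model, for smooth nonnegative data and $\lambda>2^{3/2}$. A survey is given in \cite{CDF}.

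These results do not exclude that a solution regains its regularity after blow-up. Nor do they exclude that it conserves energy for a while with a regularity between $5/6$ and $5/2$. We show that neither happens. Let $f(t)$ be any continuous force acting on finitely many modes, and let $a$ be any $l^2$-valued solution on $[0,\infty)$. We prove that there are times $0\le T_-\le T_+\le\infty$ with the following properties.

\begin{itemize}
\item[(a)] On $(T_-,T_+)$ the solution is locally bounded in $B^{5/2}$ and satisfies the energy equality.

\item[(b)] If $\lambda\ge4$, in particular if $\lambda=2^{5/2}$, then at \emph{every} positive time $t\notin[T_-,T_+]$
\[
\lim_{j\to\infty}\lambda^{j/3}a_j(t)=\lambda^{1/9}\varepsilon(t)^{1/3},\qquad
\frac{dE}{dt}=\sum_jf_ja_j-\varepsilon(t).
\]
The flux $\varepsilon$ is continuous, strictly negative for $t<T_-$, and strictly positive for $t>T_+$. In particular $a(t)\notin H^{5/6}$ for every $t>T_+$.

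\item[(c)] For arbitrary $\lambda>1$, statement (b) holds outside a closed set of times of measure zero.

\item[(d)] Let $f=(f_0,0,\dots)$ with a constant $f_0\ge0$. Then $T_+-T_-\le Cf_0^{-1/2}$, whatever the initial datum. Solutions satisfying the energy inequality have $T_-=0$. For nonnegative data,
\[
T_+\asymp\big(\sqrt{f_0}+\|a(0)\|_{B^{5/2}}\big)^{-1}.
\]
\end{itemize}

The precise statements are Theorems \ref{main} and \ref{life}. They contain the blow-up theorem of \cite{CFP}. For nonnegative data they also answer the question, left open there, of the local existence of regular solutions below $H^{5/2}$: such a solution exists if and only if $a(0)\in B^{5/2}$.

The main difficulty is to bound the flux from \emph{below}. For this we use two tools. The first is a Harnack inequality, valid for all $\lambda>1$, which bounds past dissipation by future dissipation. The second is an invariant cone for the ratios of consecutive modes. Invariant regions were introduced for this model in \cite{BMR,BM}, where they give upper bounds. Other ideas taken from earlier work are credited where they are used.

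\subsection*{Organization of the paper}
Section \ref{s:set} fixes definitions and recalls the results of \cite{CFP}. Section \ref{s:dis} gives estimates for solutions that receive no energy from infinity. Section \ref{s:har} proves the Harnack inequality, and Section \ref{s:every} passes from almost every time to every time. The main theorems are proved in Section \ref{s:blow} and related to the predictions of Onsager and Kolmogorov in Section \ref{s:ons}.

\section{Solutions and the energy defect}\label{s:set}

Throughout, the $f_j$ are continuous functions of $t\ge0$, and $f_j\equiv0$ for all $j\ge j_0$, for some $j_0\ge1$. The letters $C,c$ denote positive constants depending only on $\lambda$. The symbol $O(\cdot)$ may depend on the solution.

\begin{defn}
A \emph{solution} of \eqref{model} is a function $a(t)$ with values in $l^2$ whose components are $C^1$ and satisfy \eqref{model}. It is \emph{regular} on an interval if its $H^{5/6}$ norm is bounded there.
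\end{defn}

These are the definitions of \cite{CFP}. In particular the energy need not be locally bounded. We recall the following, of which only the existence statement is used below.

\begin{thm}[\cite{CFP}; the existence proof is from \cite{C}]
For every $a(0)\in l^2$ and every constant $f\in l^2$ there is a solution on $[0,\infty)$. If $f=(f_0,0,\dots)$ with $f_0>0$, then every solution has a finite time $t^*$ with $\limsup_{t\to t^*}\|a(t)\|_{H^{5/6}}=\infty$.
\end{thm}

\begin{defn}
A time $t_0>0$ is a \emph{Kolmogorov time} if there are $\vartheta\in(0,1)$ and a real function $\varepsilon$ with $\varepsilon(t_0)\ne0$ such that
\[
\lambda^{j/3}a_j(t)=\lambda^{1/9}\varepsilon(t)^{1/3}+O(\vartheta^j)
\]
uniformly for $t$ near $t_0$.
\end{defn}

The Kolmogorov times form an open set. On it $\varepsilon$ is continuous, the flux $\lambda^ja_j^2a_{j+1}$ tends to $\varepsilon$, and $a(t)\in B^{5/6}\setminus H^{5/6}$.

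Put $q=\lambda^{2/3}$ and $u_j=\lambda^{(j-1)/3}a_j$. For $j\ge j_0$,
\begin{equation}\label{u}
\dot u_j=q^j\big(u_{j-1}^2-u_ju_{j+1}\big).
\end{equation}
If $f=(f_0,0,\dots)$ with a constant $f_0\ge0$, then \eqref{u} holds for all $j\ge0$ with $u_{-1}=\lambda^{-1/6}\sqrt{f_0}$. For any other force we replace $u_j$ by $q^{j_0}u_{j+j_0}$, $j\ge-1$. It therefore suffices to study \eqref{u} for $j\ge0$, where $u_{-1}$ is a given $C^1$ function and $\sum q^{-j}u_j(t)^2<\infty$ for each $t$. This class of solutions is invariant under
\begin{equation}\label{sym}
u_j(t)\longmapsto\eta\,q^Ju_{J+j}(t_0+\eta t),\qquad \eta\ne0,\quad J\ge0 .
\end{equation}
We call $-u(-t)$ the \emph{reversed} solution. By variation of constants, a mode $u_j$ with $j\ge0$ which is nonnegative, or positive, at some time remains so at all later times.

We shall use the quantities
\[
y_j=q^ju_j,\qquad
Y_J^2=q^{3J}\sum_{j\ge J}q^{-j}u_j^2,\qquad
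\ell_J=q^{2J}\sum_{j\ge J}q^{-j}u_j .
\]
Since $Y_J^2=\sum_{k\ge0}q^{-3k}y_{J+k}^2$ and $\ell_J=\sum_{k\ge0}q^{-2k}y_{J+k}$, we have
\begin{equation}\label{elem}
|y_J|\le Y_J,\qquad |y_{J+1}|+|\ell_J|\le CY_J,\qquad y_J=\ell_J-q^{-2}\ell_{J+1}.
\end{equation}
Define the \emph{energy defect} $D$, up to a constant, by $D(t)=\int^tu_{-1}^2u_0-\frac12Y_0(t)^2$. Multiplying \eqref{u} by $q^{-j}u_j$ and summing over finitely many $j$ gives
\begin{gather}
D(t)-D(s)=\lim_{N\to\infty}\int_s^tu_N^2u_{N+1},\label{flux}\\
Y_J(t)^2+2q^{3J}\big(D(t)-D(s)\big)=Y_J(s)^2+2q^2\int_s^ty_{J-1}^2y_J .\label{box}
\end{gather}
By \eqref{flux}, $E(s)-E(t)+\int_s^t\sum f_ja_j$ is a fixed positive multiple of $D(t)-D(s)$. So the energy equality says that $D$ is constant.

\begin{defn}
A solution is \emph{dissipative} on an interval if $D$ is nondecreasing there.
\end{defn}

If $u$ is dissipative on $[s,t]$, then $Y_0$ is bounded there, so $u_j=O(q^{j/2})$ uniformly. If $D$ is nonincreasing, the reversed solution is dissipative.

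\section{Behaviour of dissipative solutions}\label{s:dis}

No assumption on signs is made in this section.

\subsection{Two integral estimates}
The first lemma adapts the use of products of adjacent modes in \cite{C} to solutions that change sign.

\begin{lem}\label{cubic}
If $u$ is dissipative on $[s,t]$, then
\[
\limsup_{j\to\infty}\int_s^t|u_j|^3\le C\big(D(t)-D(s)\big).
\]
\end{lem}

\begin{proof}
Put $V=D(t)-D(s)$, $P_j=\int_s^tu_j^2|u_{j+1}|$ and $X_j=\int_s^t|u_j|^3$. For each $j$ there is $\tau\in[s,t]$ such that $u_{j+1}<0$ on $(s,\tau)$ and $u_{j+1}\ge0$ on $(\tau,t)$. By \eqref{box} with $J=j+1$,
\[
\int_s^\tau u_j^2|u_{j+1}|\le\frac12\sum_{i>j}q^{-i}u_i(s)^2\to0\qquad(j\to\infty).
\]
Hence $P_j\to V$ by \eqref{flux}. Differentiating $|u_j|u_{j+1}$ gives, almost everywhere,
\[
|u_j|^3\le q^{-j-1}\frac d{dt}\big(|u_j|u_{j+1}\big)+q^{-1}u_{j-1}^2|u_{j+1}|+|u_j|u_{j+1}^2+|u_ju_{j+1}u_{j+2}| .
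\]
Integrate this. The boundary terms tend to zero, because $q^{-j/2}u_j\to0$ at $s$ and at $t$. By H\"older's inequality,
\begin{equation}\label{rec}
X_j\le o(1)+q^{-1}X_{j-1}^{2/3}X_{j+1}^{1/3}+P_j^{1/2}X_{j+1}^{1/2}+P_j^{1/2}P_{j+1}^{1/4}X_{j+2}^{1/4}.
\end{equation}
For $n\ge0$ let $S_n=\sup_{j\ge-1}q^{-2\max(j-n,0)}X_j$, which is finite since $X_j=O(q^{3j/2})$. From \eqref{rec},
\[
S_n\le q^{-1/3}S_n+M\big(1+S_n^{1/2}+S_n^{1/4}\big)
\]
with $M$ independent of $n$. So $S_n$ is bounded, and hence so is $X_n$. For $X=\limsup X_j$, \eqref{rec} now gives $(1-q^{-1})X\le V^{1/2}X^{1/2}+V^{3/4}X^{1/4}$. Thus $X\le CV$.
\end{proof}

The functional $\ell_0$ is the cross term in the squared distance to the fixed point. The sum of squares in the next lemma is the one found in \cite{CFP}; see also \cite{JL}. Let $\Gamma_J=\sum_{j\ge J}(u_{j+1}-u_j)^2$.

\begin{lem}\label{linear}
Let $u$ be dissipative on $[s,t]$. Then $\Gamma_0\in L^1(s,t)$, and $u_N^2$ converges weakly in $L^{3/2}(s,t)$ to a function $g\ge0$ with
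\begin{equation}\label{gD}
\int_s^tg^{3/2}\le C\big(D(t)-D(s)\big).
\end{equation}
Each $\ell_J$ is absolutely continuous, and
\begin{align}
\dot\ell_J&=q^{2J}\Big(u_{J-1}^2+\tfrac12u_J^2+\tfrac12\Gamma_J-\tfrac32g\Big)\label{ell}\\
&\ge q^2y_{J-1}^2+cY_J^2-\tfrac32q^{2J}g.\label{ric}
\end{align}
\end{lem}

\begin{proof}
Completing squares, we get
\[
\frac d{dt}\sum_{j=J}^Nq^{-j}u_j=u_{J-1}^2+\frac12u_J^2+\frac12\sum_{j=J}^{N-1}(u_{j+1}-u_j)^2-\frac32u_N^2-u_N(u_{N+1}-u_N).
\]
The integral of the left side converges as $N\to\infty$, and $u_N$ is bounded in $L^3$ by Lemma \ref{cubic}. Hence $\Gamma_0\in L^1$, and so the last term tends to zero in $L^1$. Every weak limit point $g$ of $u_N^2$ therefore satisfies \eqref{ell} in integrated form, and this determines $g$. Lemma \ref{cubic} gives \eqref{gD}. Finally,
\begin{equation}\label{osc}
|u_{J+k}-u_J|\le(k\Gamma_J)^{1/2},
\end{equation}
so $Y_J^2\le Cq^{2J}(u_J^2+\Gamma_J)$. This gives \eqref{ric}.
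\end{proof}

\subsection{Bounds independent of the data}
Suppose that, for a constant $A\ge0$,
\begin{equation}\label{input}
q^2y_{J-1}^2y_J\le A^2Y_J\quad\text{on }[s,t].
\end{equation}
This always holds with $A=q\max_{[s,t]}|y_{J-1}|$, and it holds with $A=0$ if $y_J\le0$. If also $D\ge D(s)$ on $[s,t]$, then \eqref{box} gives $Y_J(\tau)^2\le Y_J(s)^2+2A^2\int_s^\tau Y_J$. Hence
\begin{equation}\label{growth}
Y_J(\tau)\le Y_J(s)+A^2(\tau-s),\qquad s\le\tau\le t.
\end{equation}

\begin{lem}\label{decay}
Let $u$ be dissipative on $[s,t]$. If \eqref{input} holds, then
\[
Y_J(t)\le C\Big(A+\frac1{t-s}\Big).
\]
Moreover, for every $j\ge0$,
\begin{equation}\label{ole}
y_j(t)\ge-\frac C{t-s}.
\end{equation}
\end{lem}

\begin{proof}
Let $B\ge1$ be a constant to be chosen. Suppose that $Y_J(s')\le M$ for some $s'\in[s,t]$ and some $M>0$ with $M\ge AB$. Put $\tau=B/M$. Then $A^2\tau\le M/B$, so \eqref{growth} gives $Y_J\le2M$ on $[s',s'+\tau]\cap[s,t]$.

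Assume that $s'+\tau\le t$. By \eqref{box}, $2q^{3J}(D(s'+\tau)-D(s'))\le5M^2$. Integrating \eqref{ric} and using \eqref{elem}, \eqref{gD} and H\"older's inequality, we obtain
\[
\int_{s'}^{s'+\tau}Y_J^2\le CM+C\tau^{1/3}M^{4/3}\le CB^{1/3}M .
\]
So $Y_J\le CB^{-1/3}M$ at some point of this interval. By \eqref{growth},
\[
Y_J(s'+\tau)\le(CB^{-1/3}+B^{-1})M\le M/2
\]
once $B$ is fixed large enough, depending only on $q$.

Let $M_*=B\max(A,1/(t-s))$, and choose $n$ with $Y_J(s)\le2^nM_*$. Apply the above with $M=2^nM_*,\dots,2M_*$ in turn. We reach $Y_J\le M_*$ after a time less than $B/M_*\le t-s$. Repeated application with $M=M_*$ keeps $Y_J\le2M_*$ until time $t$. This proves the first claim. If $y_j(t)<0$, then $y_j<0$ on $[s,t]$, and the first claim with $J=j$ and $A=0$ gives \eqref{ole}.
\end{proof}

Inequality \eqref{ole} is an analogue of Oleinik's one-sided bound for Burgers' equation. An upper bound comes from the future of the solution.

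\begin{lem}\label{future}
If $u$ is dissipative on $[t-\sigma,t+\sigma]$, then for all $J\ge0$
\[
|\ell_J(t)|+|y_J(t)|\le C\Big(\frac1\sigma+q^{2J}\int_t^{t+\sigma}g\Big).
\]
\end{lem}

\begin{proof}
Put $b=\ell_J(t)-\frac32q^{2J}\int_t^{t+\sigma}g$. By \eqref{ric} and \eqref{elem},
\[
\ell_J(\tau)\ge\psi(\tau):=b+c\int_t^\tau\ell_J^2,\qquad t\le\tau\le t+\sigma .
\]
If $b>0$, then $\dot\psi\ge c\psi^2$. Since $\psi$ stays finite, $b\le1/(c\sigma)$. On the other hand $\ell_J(t)\ge-C/\sigma$ by \eqref{ole}. The bound for $y_J$ follows from \eqref{elem}.
\end{proof}

\subsection{The spectrum at almost every time}

\begin{prop}\label{ae}
Let $u$ be dissipative on an open interval $I$. Then $U=\sup_{j\ge0}|u_j|$ belongs to $L^3_{\rm loc}(I)$. For almost every $t\in I$,
\begin{equation}\label{zoom}
u_J(t+q^{-J}s)\to g(t)^{1/2}\quad\text{as }J\to\infty,\text{ locally uniformly in }s\in\mathbb R .
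\end{equation}
Moreover, $D(t)-D(s)=\int_s^tg^{3/2}$ for $s,t\in I$.
\end{prop}

\begin{proof}
Fix a compact subinterval of $I$ whose closed $\sigma_0$-neighbourhood lies in $I$. Let $g^*\in L^{3/2}$ be the Hardy--Littlewood maximal function of the restriction of $g$ to that neighbourhood. Lemma \ref{future} with $\sigma=q^{-J}(\sigma_0^{-1}+g^*(t)^{1/2})^{-1}$ gives $|u_J(t)|\le C(\sigma_0^{-1}+g^*(t)^{1/2})$ on the subinterval. So $U\in L^3_{\rm loc}$.

Consider the averages
\[
m_J=(1-q^{-1})q^{-J}\ell_J=(1-q^{-1})\sum_{k\ge0}q^{-k}u_{J+k}.
\]
By \eqref{ell} and \eqref{osc}, for $J\ge1$ and with $\beta=\frac32(1-q^{-1})$,
\[
\big|q^{-J}\dot m_J-\beta(m_J^2-g)\big|\le H_J:=C\big(U\Gamma_{J-1}^{1/2}+\Gamma_{J-1}\big).
\]
The functions $H_J$ are locally integrable and decrease to zero almost everywhere. Let $t$ be a Lebesgue point of $g$ and of every $H_J$, with $H_J(t)\to0$. Put $M_J(s)=m_J(t+q^{-J}s)$. Since $H_J\le H_{J'}$ for $J\ge J'$,
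\[
M_J'-\beta\big(M_J^2-g(t)\big)\to0\quad\text{in }L^1_{\rm loc}(\mathbb R).
\]
Lemma \ref{future} with $\sigma=q^{-J}$ shows that the $M_J$ are locally uniformly bounded. So every subsequence has a further subsequence converging locally uniformly to a solution of $M'=\beta(M^2-g(t))$ on $\mathbb R$. By \eqref{ole}, $M\ge0$. A solution above $g(t)^{1/2}$ blows up, and one in $[0,g(t)^{1/2})$ becomes negative. Hence $M\equiv g(t)^{1/2}$. Since $(1-q^{-1})u_J=m_J-q^{-1}m_{J+1}$, this proves \eqref{zoom}. The last claim follows from \eqref{flux} by dominated convergence.
\end{proof}

\section{Irreversibility of dissipation}\label{s:har}

The following Harnack inequality says that dissipation just before a time $t$ forces comparable dissipation just after it.

\begin{prop}\label{harnack}
There is $c_1\in(0,1)$, depending only on $\lambda$, with the following property. Let $u$ be dissipative on an open interval containing $[t-2\sigma,t+\sigma]$, and put $\mu=\int_t^{t+\sigma}g$. If $\sigma\mu\le1$, and $\sigma|u_{-1}|\le1$ on $[t-\sigma,t]$, then
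\[
\int_{t-c_1\sigma}^tg^{3/2}\le C\sigma^{-1/2}\mu^{3/2}.
\]
\end{prop}

\begin{proof}
Take any $J\ge0$ with $q^{2J}\sigma\mu\le1$. By Lemma \ref{future} and \eqref{ole}, there is $\Lambda=C_1/\sigma$, with $C_1\ge1$ depending only on $q$, such that
\[
|y_j(t)|\le\Lambda\quad(0\le j\le J),\qquad y_j\ge-\Lambda\ \text{ on }[t-\sigma,t]\quad(j\ge0).
\]
Also $|y_{-1}|\le\Lambda$ on $[t-\sigma,t]$. We propagate the first bound backward in time.

Let $K\ge3$ be a constant to be chosen, and let $\tau_*=1/(K\Lambda)$. For $-1\le j\le J$, let $\tau_j$ be the largest $\tau\in[0,\tau_*]$ such that $|y_j|\le K\Lambda$ on $[t-\tau,t]$. Thus $\tau_{-1}=\tau_*$. Put $d_j=\tau_{j-1}-\tau_j$. We claim that
\begin{equation}\label{gap}
d_j>0\ \Longrightarrow\ d_{j+1}\ge2d_j\qquad(0\le j<J).
\end{equation}

Let $d_j>0$. Then $\tau_j<\tau_*$, so $y_j(t-\tau_j)=K\Lambda$, and $y_j$ is positive from then on. Since $\dot y_j\ge-q^{-1}y_jy_{j+1}$ and $y_j(t)\le\Lambda$,
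\[
\int_0^{\tau_j}y_{j+1}(t-\tau)\,d\tau\ge q\log K>1 .
\]
The range $\tau\le\tau_{j+1}$ contributes at most $K\Lambda\tau_*=1$, so $\tau_{j+1}<\tau_j$. For $\tau<\tau_{j-1}$, Lemma \ref{decay} on $[t-\tau_{j-1},t-\tau]$ with $A=qK\Lambda$ gives
\[
y_{j+1}(t-\tau)\le CY_j(t-\tau)\le C\Big(K\Lambda+\frac1{\tau_{j-1}-\tau}\Big).
\]
Integrating over $\tau_{j+1}<\tau<\tau_j$, we find
\[
\log K\le C+C\log\big(1+d_{j+1}/d_j\big),
\]
where $C$ does not depend on $K$. This proves \eqref{gap} for a large $K$ depending only on $q$.

The first nonzero $d_j$, if there is one, is positive. So \eqref{gap} gives
\[
\tau_*-\tau_{J-1}=d_0+\dots+d_{J-1}\le d_J\le\tau_{J-1}.
\]
Thus $|y_{J-1}|\le K\Lambda$ on $[t-\tau_*/2,t]$. By Lemma \ref{decay}, $Y_J\le C/\sigma$ on $[t-\tau_*/4,t]$. Then \eqref{box} and Proposition \ref{ae} give
\[
\int_{t-\tau_*/4}^tg^{3/2}=D(t)-D(t-\tau_*/4)\le Cq^{-3J}\sigma^{-2}.
\]
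If $\mu=0$, let $J\to\infty$. Otherwise take the largest admissible $J$, for which $q^{-2J}\le q^2\sigma\mu$. The claim follows with $c_1=1/(4KC_1)$.
\end{proof}

\begin{thm}\label{irrev}
Let $u$ be dissipative on an open interval $I$. Then there is $T\in[\inf I,\sup I]$ such that $g=0$ almost everywhere on $I\cap(-\infty,T)$ and $g>0$ almost everywhere on $I\cap(T,\infty)$.
\end{thm}

\begin{proof}
Let $Z=\{g=0\}$. By Lebesgue's density theorem, it is enough to show that $g=0$ almost everywhere to the left of each density point $t_1\in I$ of $Z$.

Put $\mu(\sigma)=\int_{t_1-\sigma}^{t_1}g$. Since $g\in L^{3/2}_{\rm loc}$, we have $\mu(\sigma)=O(\sigma^{1/3})$. For small $\sigma$, H\"older's inequality and Proposition \ref{harnack} at $t=t_1-\sigma$ give
\[
\mu((1+c_1)\sigma)-\mu(\sigma)\le C\Big(\frac{|[t_1-2\sigma,t_1]\setminus Z|}{\sigma}\Big)^{1/3}\mu(\sigma).
\]
Hence there is $\sigma_1>0$ such that $\mu((1+c_1)\sigma)\le(1+c_1)^{1/4}\mu(\sigma)$ for $\sigma\le\sigma_1$. Iterating,
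\[
\mu(\sigma_1)\le(1+c_1)^{n/4}\mu\big((1+c_1)^{-n}\sigma_1\big)=O\big((1+c_1)^{-n/12}\big).
\]
So $\mu(\sigma_1)=0$. Let $(s_1,t_1)$ be the largest subinterval of $I$ ending at $t_1$ on which $g=0$ almost everywhere. If $s_1\in I$, then Proposition \ref{harnack} at $t=s_1$, with $\sigma$ small and $\mu=0$, enlarges it. Therefore $s_1=\inf I$.
\end{proof}

\section{The spectrum at every time}\label{s:every}

\subsection{A weighted estimate}
Barbato, Flandoli and Morandin \cite{BFM2} observed that the weights $2^{-j}$ cancel the cross terms in the equation for the difference of two solutions. Zhang \cite{Z} applied these weights to the time derivative of a smooth nonnegative viscous solution, and then read the equation as an approximate recurrence in $j$. The threshold $\lambda>2^{3/2}$ appears in his work. The case $J=0$ of Proposition \ref{diff} below is a version of his argument for rough solutions of either sign, with the scaling device of B\'enilan and Crandall \cite{BC} in place of smoothness. To reach all $\lambda>1$ we change the weights on the first $J$ modes.

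Let $\varrho=(1+q^{-1})/2$. Then $q\varrho>1$ and $q^{-1}<\varrho^{1/2}$. Fix $\delta>0$ with
\begin{equation}\label{delta}
q^{-1}\varrho^{-1/2}(1+3\delta)\le1-3\delta .
\end{equation}
Given $J\ge0$, put $\omega_j=\varrho^j$ for $j\le J$ and $\omega_j=\varrho^J2^{J-j}$ for $j\ge J$, and let
\[
\|w\|_J^2=\sum_{j\ge0}\omega_jq^{-j}w_j^2 .
\]
Let $u,v$ be dissipative on a compact interval, and put $w=u-v$, $p=u+v$. Then $2q^{-j}\dot w_j=2p_{j-1}w_{j-1}-p_{j+1}w_j-p_jw_{j+1}$. Multiply by $\omega_jw_j$ and sum. By Lemma \ref{cubic} all the series converge absolutely in $L^1$. So $\|w\|_J^2$ is absolutely continuous, and
\begin{equation}\label{contr}
\frac d{dt}\|w\|_J^2=2(u_{-1}^2-v_{-1}^2)w_0-\sum_{j\ge0}\omega_jp_{j+1}w_j^2+\frac1q\sum_{j=0}^{J-1}\omega_jp_jw_jw_{j+1}.
\end{equation}

\begin{lem}\label{seq}
Let $h>0$, and let $(x_k)_{k\ge0}$ be a sequence of at most exponential growth with
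\[
x_k\ge-h,\qquad|x_k^2-x_{k+1}x_{k+2}|\le2^{k/2}h^2\qquad(k\ge0).
\]
Then $|x_1-x_0|\le8h$.
\end{lem}

\begin{proof}
Put $h_k=2^{(k+1)/4}h$ and $d_k=x_k-x_{k+1}$. Suppose that $d_k>3h_k$ for some $k$. Then $x_k>2h_k$, and $x_{k+1}x_{k+2}\ge\frac34x_k^2>h^2$. So $x_{k+1}$ and $x_{k+2}$ are positive. Hence
\[
x_{k+2}\ge\frac{x_k^2-d_k^2}{x_k-d_k}=x_k+d_k,\qquad
x_{k+3}\le\frac{x_{k+1}^2+h_k^2}{x_{k+2}}\le x_{k+1}+h_k .
\]
It follows that $d_{k+2}\ge2d_k-h_k\ge\frac53d_k>3h_{k+2}$, so the argument can be repeated. We get $x_{k+2n}\ge(5/3)^nd_k$ and $0<x_{k+2n+1}\le B2^{n/2}$ for some $B$. Then $\xi_n=2^{-n/2}x_{k+2n}$ tends to infinity and satisfies $\xi_{n+1}\ge\xi_n^2/(2B)$. This contradicts the growth assumption.

Thus $d_k\le3h_k$ for all $k$. In particular $x_0-x_1\le5h$ and $x_2\ge x_1-5h$. If $x_1>5h$, then $(x_1-5h)^2\le x_1x_2\le x_0^2+h^2$. In every case $x_1\le|x_0|+6h\le x_0+8h$.
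\end{proof}

\begin{prop}\label{diff}
Let $u$ be a solution on $[-1,2]$ which is dissipative on $[-1,2)$, with $|u_{-1}|+|\dot u_{-1}|\le M$. Let $s\in[0,1]$ and $J\ge0$. If $J\ge1$, assume that
\begin{equation}\label{near}
|u_j-1|\le2\delta\quad\text{on }[s,2],\qquad0\le j\le J+1 .
\end{equation}
Then, with $C_M$ depending only on $\lambda$ and $M$,
\[
|u_{j+1}(t)-u_j(t)|\le C_M(t-s)^{-1/2}(q^j\omega_j)^{-1/4},\qquad s<t\le2,\quad j\ge0 .
\]
\end{prop}

\begin{proof}
By continuity we may assume $t<2$. By Lemma \ref{decay}, $Y_0\le C_M$ and $y_j\ge-C$ on $[0,2)$. Apply \eqref{contr} on $[s,t]$ with $v(\tau)=\eta u(s+\eta(\tau-s))$, where $\eta<1$ is close to $1$.

If $J\ge1$, then $|p_j-2|\le6\delta$ for $0\le j\le J+1$. For $j<J$ we have
\[
2\omega_j|w_jw_{j+1}|\le\varrho^{-1/2}(\omega_jw_j^2+\omega_{j+1}w_{j+1}^2).
\]
So by \eqref{delta} the last term of \eqref{contr} is at most $\sum_{j\le J}\omega_jp_{j+1}w_j^2$. If $J=0$, that term is absent. Since $q^jp_{j+1}\ge-C$ for all $j$, in both cases
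\[
\frac d{d\tau}\|w\|_J^2\le C_M(1-\eta)\|w\|_J+C\|w\|_J^2,\qquad\|w(s)\|_J\le(1-\eta)Y_0(s).
\]
By Gronwall's inequality, $\|w(t)\|_J\le C_M(1-\eta)$. As $\eta\to1$, the quotient $w_j(t)/(1-\eta)$ tends to $u_j(t)+(t-s)\dot u_j(t)$. Using also $|u_j|\le C_Mq^{j/2}$, we obtain at time $t$
\[
|u_{j-1}^2-u_ju_{j+1}|=q^{-j}|\dot u_j|\le C_M(t-s)^{-1}(q^j\omega_j)^{-1/2}.
\]
We have $q^{j+k}\omega_{j+k}\ge2^{-k}q^j\omega_j$ and $u_{j+k}\ge-Cq^{-j}$. Hence Lemma \ref{seq} applies to $x_k=u_{j+k}(t)$ with $h=C_M(t-s)^{-1/2}(q^j\omega_j)^{-1/4}$, after enlarging $C_M$.
\end{proof}

Suppose that $\lambda>2^{3/2}$, that is, $q>2$. Take $J=0$ and rescale by \eqref{sym}. We see that on any open interval where $u$ is dissipative there is a continuous function $u_\infty$ such that, locally uniformly,
\begin{equation}\label{limit}
u_j=u_\infty+O(\theta^j),\qquad\theta=(2/q)^{1/4}<1 .
\end{equation}
For general $\lambda$ we use induction on $J$.

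\begin{lem}\label{epsreg}
There are $N\ge2$ and $\vartheta\in(0,1)$, depending only on $\lambda$, with the following property. Let $u$ be dissipative on $[-1,2]$ with $|u_{-1}|+|\dot u_{-1}|\le2$. Suppose that $|u_j-1|\le\delta$ on $[0,2]$ for $0\le j\le N+1$. Then
\[
|u_j-1|\le2\delta,\qquad|u_{j+1}-u_j|\le C\vartheta^j\qquad\text{on }[1,2],\text{ for all }j\ge0 .
\]
\end{lem}

\begin{proof}
Put $s_N=0$ and $s_{J+1}=s_J+J^{-2}$, so that $s_J<1$. We show by induction on $J\ge N$ that \eqref{near} holds with $s=s_J$. For $J=N$ it follows from the hypothesis. If it holds for $J$, then Proposition \ref{diff} gives
\[
|u_{J+2}-u_{J+1}|\le CJ(q\varrho)^{-J/4}\quad\text{on }[s_{J+1},2].
\]
Choose $N$ so that the sum of these bounds over $J\ge N$ is at most $\delta$. Adding the bounds obtained so far gives $|u_{J+2}-1|\le2\delta$ on $[s_{J+1},2]$. This closes the induction and proves both claims.
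\end{proof}

\begin{cor}\label{good}
Let $u$ be dissipative on an open interval. Then almost every $t$ with $g(t)>0$ has a neighbourhood on which $u_j$ converges uniformly, at a geometric rate, to a positive limit.
\end{cor}

\begin{proof}
Let \eqref{zoom} hold at $t$, and let $\gamma=g(t)^{1/2}>0$. Put
\[
v_j(s)=\gamma^{-1}u_{J+j}\Big(t+\frac{s-3/2}{\gamma q^J}\Big).
\]
For large $J$, this is a dissipative solution on $[-1,2]$ by \eqref{sym}. For each fixed $j\ge-2$, $v_j\to1$ uniformly on $[-1,2]$ as $J\to\infty$. Hence also $\dot v_{-1}=q^{-1}(v_{-2}^2-v_{-1}v_0)\to0$. So Lemma \ref{epsreg} applies to $v$ when $J$ is large.
\end{proof}

\subsection{An invariant cone}
It remains to exclude an exceptional time at which $u_\infty$ returns to zero. By \eqref{limit}, the modes would then decay like $\theta^j$. We show that they cannot decay so fast.

\begin{prop}\label{cone}
Let $\lambda\ge4$, and let $u$ be dissipative on an open interval $I$. If $u_\infty(s_0)>0$ for some $s_0\in I$, then $u_\infty(t)>0$ for all $t\in I$ with $t>s_0$.
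\end{prop}

\begin{proof}
We have $q\ge2^{4/3}>5/2$. Suppose that $s_1\in I$ is the first zero of $u_\infty$ after $s_0$. Let $R_{-1}=\infty$, and define $R_n$ and $\beta_n$ by the following table.
\[
\begin{array}{c|c|c|c|c|c}
n&R_n&\beta_n&R_n^2-R_n/R_{n-1}^2&(1+0.4\beta_n)(1.2+0.32\beta_n)&R_n^4\\ \hline
0&1.4&2&1.96&<3.32&>3.84\\
1&1.2&0.9&<0.83&<2.03&>2.07\\
2&1.14&0.52&<0.51&<1.66&>1.68\\
\ge3&1.12&0.4&<0.393&<1.55&>1.57
\end{array}
\]
Put $k_n=(1+\beta_n/q)R_n^{-4}$. By convexity in $x$, and since $1/q\le0.4$, the table gives
\begin{equation}\label{table}
x^2-\frac x{R_{n-1}^2}<\beta_n\quad(0\le x\le R_n),\qquad\frac1{k_n}\ge1.2+0.32\beta_n .
\end{equation}

Let $r_j=u_{j+1}/u_j$. We have $r_j(s_0)\to1$, $R_n\ge1.12$ and $k_n\le5/6$. So there is $J\ge1$ such that at time $s_0$ all $u_j$ with $j\ge J$ are positive and
\begin{equation}\label{region}
r_{J+n}<R_n,\qquad r_{J+n+1}>k_nr_{J+n}^2\qquad(n\ge0).
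\end{equation}
These modes stay positive. We claim that \eqref{region} holds on $[s_0,s_1)$.

On a compact subinterval $r_j\to1$ uniformly, so only finitely many of the inequalities can fail there. If the claim is false, there is therefore a first time at which one of them becomes an equality, while all of them hold non-strictly. Let $n$ be its index. Write $j=J+n$, $R=R_n$, $\beta=\beta_n$, $k=k_n$, and
\[
x=\frac{u_{j+1}}{u_j},\qquad z=\frac{u_{j+2}}{u_j},\qquad\Phi=\frac{u_{j-1}^2}{u_j^2}.
\]
At that time $x\le R$, $z\ge kx^3$, $\Phi\ge R_{n-1}^{-2}$ and $r_{j+2}\le6/5$. In particular $x^2-\Phi x<\beta$ by \eqref{table}. By \eqref{u}, the logarithmic derivatives of $u_j$, $u_{j+1}$, $u_{j+2}$ are $q^ju_j$ times
\[
\Phi-x,\qquad q\Big(\frac1x-z\Big),\qquad q^2\Big(\frac{x^2}z-zr_{j+2}\Big),
\]
respectively.

If $x=R$, then
\[
\frac x{q^ju_j}\frac d{dt}\log x=q(1-xz)+x^2-\Phi x<q(1-kR^4)+\beta=0 .
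\]
If $z=kx^3$, we use $\frac65q^2-3q\ge0$ and $kx^4\le1+\beta/q$ to get
\begin{align*}
\frac x{q^ju_j}\frac d{dt}\log\frac{x^3}z
&=3q(1-kx^4)+2(x^2-\Phi x)-\frac{q^2}k+q^2kx^4r_{j+2}\\
&<3q+2\beta-\frac{q^2}k+\Big(\frac65q^2-3q\Big)\Big(1+\frac\beta q\Big)\\
&=q^2\Big(\frac65+\Big(\frac6{5q}-\frac1{q^2}\Big)\beta-\frac1k\Big)\le0 .
\end{align*}
The last step uses \eqref{table} and the fact that $\frac6{5q}-\frac1{q^2}\le0.32$ for $q\ge5/2$. In either case a quantity that reaches its upper bound for the first time has a negative derivative, which is impossible. The claim is proved.

For $j\ge J+3$ we now have $\dot u_j\ge q^j(u_{j-1}^2-1.12\,u_j^2)$ on $[s_0,s_1]$. So the positive numbers $b_j=\min_{[s_0,s_1]}u_j$ satisfy
\[
b_j\ge\min\big(u_j(s_0),\,1.12^{-1/2}b_{j-1}\big).
\]
Since $u_j(s_0)$ has a positive limit, $1.12^{j/2}u_j(s_1)$ is bounded below by a positive number for $j\ge J$. But $u_\infty(s_1)=0$, so \eqref{limit} gives $u_j(s_1)=O(2^{-j/12})$. This is a contradiction, because $1.12^6<2$.
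\end{proof}

\section{Blow-up of arbitrary solutions}\label{s:blow}

\subsection{The three phases}

\begin{thm}\label{main}
Let $\lambda>1$, let $f(t)$ be continuous with finitely many nonzero components, and let $a$ be any solution of \eqref{model} on $[0,\infty)$. There are $0\le T_-\le T_+\le\infty$ such that the following hold, with $G=(0,T_-)\cup(T_+,\infty)$.
\begin{itemize}
\item[(i)] On $(T_-,T_+)$, the norm $\|a\|_{B^{5/2}}$ is locally bounded and the energy equality holds.
\item[(ii)] Every point of $G$ outside a relatively closed null set $\Sigma$ is a Kolmogorov time. At these times $\varepsilon(t)<0$ if $t<T_-$, and $\varepsilon(t)>0$ if $t>T_+$.
\item[(iii)] $\|a\|_{B^{5/6}}\in L^3_{\rm loc}(G)$. The energy is locally absolutely continuous on $G$, with $\dot E=\sum f_ja_j-\varepsilon$.
\item[(iv)] If $\lambda\ge4$, then $\Sigma$ is empty.
\item[(v)] If $\lambda>2^{3/2}$ and $T_-<T_+$, then $\|a\|_{H^{5/6}}$ is bounded on every bounded subset of $[T_-,T_+]$.
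\end{itemize}
In particular, for $\lambda\ge4$ the set $\{t>0:a(t)\in H^{5/6}\}$ equals $[T_-,T_+]\cap(0,\infty)$ if $T_-<T_+$, and has at most one point otherwise.
\end{thm}

\begin{proof}
Let $t_j=\inf\{t\ge0:u_j(t)\ge0\}\in[0,\infty]$. Then $u_j<0$ before $t_j$ and $u_j\ge0$ after it. Let $t_*\in[0,\infty]$ be the limit of a subsequence of $(t_j)$. Take the limit in \eqref{flux} with $N+1$ running through this subsequence. We find that
\begin{equation}\label{split}
D\text{ is nonincreasing on }[0,t_*)\text{ and nondecreasing on }(t_*,\infty).
\end{equation}
Apply Theorem \ref{irrev} to $u$ on $(t_*,\infty)$, and call the resulting time $T_+$. Apply it to the reversed solution on $(-t_*,0)$, and call the resulting time $-T_-$. If one of these intervals is empty, let the corresponding $T_\pm$ be $t_*$. Then $T_-\le t_*\le T_+$.

Let $\Sigma$ be the set of points of $G$ that are not Kolmogorov times. Statement (ii) follows from Corollary \ref{good}, and (iii) from Proposition \ref{ae}. If $\lambda\ge4$, then $u_\infty>0$ almost everywhere on $(T_+,\infty)$, hence everywhere by Proposition \ref{cone}. Together with \eqref{limit} and the same argument for the reversed solution, this proves (iv).

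By Proposition \ref{ae}, $D$ is constant on $(T_-,t_*)$ and on $(t_*,T_+)$. So $Y_0$ is locally bounded on $(T_-,T_+)$, and each $\ell_J$ is continuous there. On both pieces $u$ is dissipative with $g=0$. Hence \eqref{ric} and continuity at $t_*$ give
\begin{equation}\label{ric0}
\ell_J(t)-\ell_J(s)\ge\int_s^t\big(q^2y_{J-1}^2+c\ell_J^2\big),\qquad T_-<s<t<T_+ .
\end{equation}
The argument of Lemma \ref{future}, run forward and backward in time, gives $-C/(t-T_-)\le\ell_J(t)\le C/(T_+-t)$. By \eqref{elem},
\begin{equation}\label{lip}
|\ell_J(t)|+|y_J(t)|\le\frac C{\min(t-T_-,\,T_+-t)},\qquad J\ge0 .
\end{equation}
This is the $B^{5/2}$ bound. By \eqref{flux} it implies that $D$ is constant on all of $(T_-,T_+)$, which proves (i).

For (v), apply Proposition \ref{diff} with $J=0$ to rescalings of $u$ and of the reversed solution. That proposition does not require dissipativity at the final time. So $u_{j+1}-u_j=O(\theta^j)$ uniformly on bounded subsets of $[T_-,T_+]$. In the interior $u_j\to0$ by \eqref{lip}. Hence $u_j=O(\theta^j)$ there, uniformly on bounded sets, and this bound extends to finite endpoints by continuity.
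\end{proof}

\subsection{The blow-up time}
In the rest of this section $f=(f_0,0,\dots)$ with a constant $f_0\ge0$. Thus $u_{-1}^2=\lambda^{-1/3}f_0$ and $y_j=\lambda^{j-1/3}a_j$ for $j\ge0$. We write $a^+$ for the sequence $\max(a_j,0)$.

\begin{thm}\label{life}
Let $\lambda>1$, and let $a$ be a solution on $[0,\infty)$.
\begin{itemize}
\item[(i)] If $T_-<\infty$, then
\[
T_+-T_-\le C\big(\sqrt{f_0}+\|a(T_-)\|_{l^2}+\|a^+(T_-)\|_{B^{5/2}}\big)^{-1}.
\]
\item[(ii)] If $E(t)\le E(0)+\int_0^tf_0a_0$ for all $t>0$, then $T_-=0$ and
\[
T_+\ge c\big(\sqrt{f_0}+\|a(0)\|_{B^{5/2}}\big)^{-1}.
\]
\item[(iii)] If $a_j(0)\ge0$ for all $j$, then $T_+\asymp(\sqrt{f_0}+\|a(0)\|_{B^{5/2}})^{-1}$. Such a solution is regular on some interval $[0,T]$, $T>0$, if and only if $a(0)\in B^{5/2}$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Translate time so that $T_-=0$, and let $0<T<T_+$. By \eqref{ric0} with $J=0$ on $[T/3,2T/3]$, and by \eqref{lip}, we have $Tu_{-1}^2\le C/T$. So $\sqrt{f_0}\le C/T$.

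The reversed solution is dissipative on $[-T,0)$. Applying \eqref{ole} and \eqref{growth} to it gives, for $0<t<T/2$,
\[
y_j(t)\le C/T,\qquad Y_0(t)\le Y_0(T/2)+Tu_{-1}^2\le C/T .
\]
The last inequality uses \eqref{lip} again. Letting $t\to0$, we get $\|a^+(0)\|_{B^{5/2}}+\|a(0)\|_{l^2}\le C/T$. Now let $T\to T_+$.

(ii) The hypothesis says that $D\ge D(0)$. By \eqref{split}, $D$ is constant on $[0,t_*)$, so $T_-=0$. We may assume that $a(0)\in B^{5/2}$. Let $\Lambda>0$ be any upper bound for $y_{-1}$ and all the $Y_J(0)$; these numbers are at most $C(\sqrt{f_0}+\|a(0)\|_{B^{5/2}})$. Put $T=1/(4q^2\Lambda)$. If $|y_{J-1}|\le2\Lambda$ on $[0,T]$, then \eqref{growth} with $A=2q\Lambda$ gives $|y_J|\le Y_J\le2\Lambda$ there. By induction, $a$ is bounded in $B^{5/2}$ on $[0,T]$. Hence $T_+\ge T$.

(iii) Nonnegative data stay nonnegative, so $D$ is nondecreasing by \eqref{flux}. Thus (i) and (ii) both apply. If $a(0)\in B^{5/2}$, regularity on a short interval was shown in the proof of (ii). Otherwise $T_+=0$, and then $a(t)\notin H^{5/6}$ for almost every $t>0$.
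\end{proof}

With a positive force the exceptional set is bounded, for every $\lambda$.

\begin{cor}\label{late}
Let $\lambda>1$, $f_0>0$ and $T_-<\infty$. Then every $t\ge T_-+Cf_0^{-1/2}$ is a Kolmogorov time, and for these $t$ the fixed point \eqref{fixed} satisfies
\[
\|a(t)-\alpha\|_{B^{5/6}}\le C\sqrt{f_0}\,e^{-c\sqrt{f_0}\,(t-T_-)}.
\]
\end{cor}

\begin{proof}
By \eqref{sym} and Theorem \ref{life}(i), we may assume that $u_{-1}=1$ and measure time from $T_+$. By Lemma \ref{decay}, $Y_0\le C$ and $u_j\ge-1/2$ for $t\ge C$. Identity \eqref{contr} with $J=0$ and $v_j\equiv1$ then gives $\frac d{dt}\|w\|_0^2\le-\frac12\|w\|_0^2$. So $|u_j(t)-1|\le C(2q)^{j/2}e^{-t/4}$. After increasing $C$, Lemma \ref{epsreg} applies around every $t\ge C$. These are therefore Kolmogorov times, and for every $J$
\[
\sup_j|u_j(t)-1|\le C(2q)^{J/2}e^{-t/4}+C\vartheta^J .
\]
Take $J=\lfloor t/(4\log(2q))\rfloor$.
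\end{proof}

\begin{rem}
The first phase cannot be omitted from Theorem \ref{main}. For $f_0>0$ the sequence $-\alpha$ is also a fixed point, so the uniqueness of the fixed point in \cite{CFP} is to be understood up to sign. This solution has $T_-=\infty$.

All three phases can occur in one solution. Take a finitely supported $b\ne0$, and solve forward from $b$ and from $-b$. Both solutions satisfy the energy inequality, since their high modes are nonnegative. Reverse the second, join it to the first, and move the origin of time far enough into the past. By Theorem \ref{life}, the result has $0<T_-<T_+<\infty$.
\end{rem}

\section{Onsager's conjecture and Kolmogorov's law after blow-up}\label{s:ons}

Theorem \ref{main} gives Onsager's conjecture a rigid form in the model. For every $\lambda>1$, every solution and every open time interval $I$, the following are equivalent:
\begin{itemize}
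\item the energy equality holds on $I$;
\item $a(t)\in H^{5/6}$ for almost every $t\in I$;
\item $a$ is locally bounded in $B^{5/2}$ on $I$.
\end{itemize}
Indeed, each of them is equivalent to $I\subset(T_-,T_+)$. So Onsager regularity is necessary for the energy equality as well as sufficient. Moreover, a solution with $T_-<T_+<\infty$ loses every $H^s$ bound with $5/6\le s<5/2$ at the same time $T_+$, and dissipation begins at that time.

For $\lambda=2^{5/2}$ the energy in the $j$-th shell satisfies
\[
a_j(t)^2=2^{5/9}\,\varepsilon(t)^{2/3}\,2^{-5j/3}\big(1+O(2^{-j/6})\big)\qquad\text{for every }t>T_+,
\]
where $\varepsilon(t)>0$ is the dissipation rate at that instant. This is the $5/3$ law, with the constant computed in \cite{CFP} for the fixed point. It holds for each solution immediately after blow-up, without averaging. By Theorem \ref{main}(v), the blow-up in $H^{5/6}$ is a jump: if $T_-<T_+<\infty$, the norm is bounded on $[T_-,T_+]$ and infinite at every later time. For nonnegative solutions, \eqref{limit} also contains the upper bound conjectured in \cite{CZ}; that part of the argument is close to \cite{Z}.

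\begin{rem}
We do not know whether $\Sigma$ is empty when $1<\lambda<4$. In that range we have shown only that it is a relatively closed null set, and that it is bounded under the assumptions of Corollary \ref{late}. The number $4$ comes from the particular cone in Proposition \ref{cone}, and we do not claim that it is optimal.
\end{rem}

\end{document}
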